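# Freezing and Fermi Acceleration in the Adiabatic Bouncer Model: The Exact Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The freezing transition of the adiabatic bouncer map is located rigorously, with no random-phase or Gaussian assumption. For every driving amplitude $\zeta$, the critical value of the adiabatic parameter is $z_c=1$. For $z>1$ almost no orbit freezes, and most fast orbits obey $V_n^{2z}\sim z(z-1)\zeta^2n/2$, which gives a critical exponent $1/2$. For $z<1$ almost no orbit escapes and a set of positive measure freezes. Below an explicit amplitude, almost every orbit freezes. For $z<1/3$ the mean square velocity of a fast ensemble nevertheless grows at least as $n^{1/(2z)}$.

*Introduction* – Whether a periodically driven particle can gain unlimited energy is a basic question of nonlinear dynamics, and the bouncer is one of its standard models [1,2]. Dissipation allows the opposite outcome, in which infinitely many collisions bring the particle to rest in a finite time [3].

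Barreiro [4] (see also [5]) studied a bouncer whose kick is proportional to $V^{1-z}$. Assuming uncorrelated phases and Gaussian velocities, he obtained $\langle V_n^2\rangle\propto n^{1/z}$. His simulations indicated freezing below $z_c\approx0.86-0.217\ln\zeta$, with a critical exponent near $0.21$. I know of no rigorous analysis of this map. The closest theorems concern area-preserving systems. They show that escaping orbits have measure zero for certain nonlinear potentials [6,7] and establish a diffusion limit for a slow-fast standard map [8].

This work treats the deterministic map for unlimited times. Its starting point is that, in the variable $V^z$, the high-velocity dynamics expands area for $z<1$ and contracts it for $z>1$.

*The Map* – Let $x_n$ and $\zeta$ denote the quantities $\phi_{n+1}$ and $\bar\zeta$ of Ref. [4]. The map $T$ is

$$
V_{n+1}=V_n|1+u_n|,\qquad x_{n+1}=x_n+2V_{n+1},\qquad u_n=\zeta V_n^{-z}\sin x_n .\tag{1}
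$$

A collision is a *reflection* if $u_n<-1$, and an orbit *freezes* if $V_n\to0$. Since $T$ is a local diffeomorphism outside finitely many curves, preimages of null sets are null. The null set of orbits that hit $V=0$ is discarded.

**Theorem.** Let $\zeta>0$.

**(A)** If $z>1$, the freezing orbits have measure zero. Among initial conditions with $R\le V_0\le2R$, all but a fraction $O(R^{-(z-1)/8})$ satisfy

$$
\lim_{n\to\infty}V_n^{2z}/n=\tfrac12z(z-1)\zeta^2 .\tag{2}
$$

**(B)** If $0<z<1$, almost every orbit has $V_n^z<\zeta$ infinitely often. There is a nonempty open set whose orbits freeze, with

$$
V_n\sim\left[\frac{z}{(1-z)\zeta n}\right]^{1/(1-z)} .\tag{3}
$$

**(C)** If $0<z<1$ and $\zeta\le\zeta_0(z)$, almost every orbit freezes and obeys (3). The bound $\zeta_0$ is given in Eq. (19). It exceeds $1/4$ for all such $z$, and it is at least $1$ for $z\le1/2$.

**(D)** Let $0<z<1/3$, let $V_0$ be fixed and large enough, and let $x_0$ be uniform. Let $P_n$ be the probability that none of the first $n$ collisions is a reflection. With $a=z(1+2z)\zeta^2/2$, for all large $n$,

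$$
\langle V_n^2\rangle\ge\tfrac12V_0(an)^{1/(2z)},\qquad P_n\ge\tfrac12V_0(an)^{-1/(2z)} .\tag{4}
$$

The proofs use $X=V^z/(z\zeta)$ and the area $dm=dx\,dX$. For $u>-1$, the new value of $X$ and the Jacobian with respect to $m$ are

$$
X'=X(1+u)^z,\qquad J=\frac{1+(1-z)u}{(1+u)^{1-z}},\qquad u=\frac{\sin x}{zX}.\tag{5}
$$

The old phase is recovered as $x=x'-2V'$, and $J=\partial X'/\partial X$. Hence $T$ is injective at large $X$, and on all of $\{u>-1\}$ when $z<1$.

Constants $C$ may depend on $z$ and $\zeta$. Throughout, $\chi:\mathbb R\to[0,1]$ is a fixed smooth function that equals $0$ on $[-1,1]$ and $1$ outside $[-2,2]$.

*Acceleration Process* – Let $z>1$ and $b=(z-1)/(2z)$. For large $X$, Eq. (5) gives

$$
X'=X+\sin x+\frac{b\sin^2x}{X}+O(X^{-2}),\qquad \ln J=-\frac{b\sin^2x}{X^2}+O(X^{-3}).\tag{6}
$$

The phase advances by $\Omega(X')$, where $\Omega(X)=2(z\zeta X)^{1/z}$. The term $b\sin^2x/X$ pushes orbits upward, but they must cross infinitely many resonances. Following the averaging strategy of Kasuga and Neishtadt [9], we construct a slow variable that is constant across resonances and then bound the time spent in them.

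Put $\eta=X^{-b/2}$ and $D=\partial_X$. Then $X^{-1}\le\eta^4$ and $D^j\Omega=O(\eta^{4j})$ for $j\ge1$. Fix an integer $d\ge2/b$ and define

$$
\psi(X)=\prod_{k=1}^d\chi\!\left(\frac{\sin(k\Omega/2)}{\eta}\right),\qquad Z=\{X\ge1:\psi(X)\ne1\}.
$$

The resonant set $Z$ occupies a fraction $O(\eta)$ of each period in $\Omega$, so $|Z\cap[1,Y]|=O(Y^{1-b/2})$.

Let $S^\alpha$ denote the trigonometric polynomials whose coefficients are supported in $\operatorname{supp}\psi$ and have $j$-th $X$-derivative $O(\eta^{\alpha+3j})$ for all $j\ge0$. Then $\psi\in S^0$, and $D$ raises $\alpha$ by $3$. Division by $\sin(k\Omega/2)$, for $1\le k\le d$, lowers $\alpha$ by $1$. Multiplication by $e^{\pm i\Omega/2}$ preserves it.

We construct $G=\sum_{j=0}^dG_j$ such that

$$
G\big(x_+,X+\tfrac12\sin x_+\big)-G\big(x_-,X-\tfrac12\sin x_-\big)=O(X^{-2}),\qquad x_\pm=t\pm\tfrac12\Omega(X),\tag{7}
$$

uniformly in $t$. Here $G_0=\int_1^X\psi$, and for $j\ge1$ the term $G_j\in S^{2j-3}$ is even in $x$ and has degree at most $j$. The Taylor expansion of the left side consists of the terms

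$$
\frac1{i!}\Big[(\tfrac12\sin x_+)^iD^iG_j(x_+,X)-(-\tfrac12\sin x_-)^iD^iG_j(x_-,X)\Big].
$$

Each is odd in $t$, because $t\to-t$ sends $x_\pm$ to $-x_\mp$. Suppose $G_0,\dots,G_{l-1}$ are known. The terms with $i\ge1$ and $i+j=l$ then add up to an element $\sum_{k=1}^lR_{lk}(X)\sin kt$ of $S^{2l-2}$. The term with $i=0$, $j=l$ cancels them if

$$
G_l=\sum_{k=1}^l\frac{R_{lk}\cos kx}{2\sin(k\Omega/2)}\in S^{2l-3}.
$$

Expanding $G_j$ through order $d-j$ leaves a remainder $O(\eta^{3d-j})=O(X^{-2})$. This proves (7). Moreover, $G=X+O(X\eta)$ and $DG=\psi+O(\eta^2)$.

Now set

$$
H=G\big(x,X+\tfrac12\sin x\big),\qquad Q=\frac{\psi\sin(2x-\Omega)}{2\sin\Omega}\in S^{-1}.
$$

Equation (7), applied at $X'$, gives $H\circ T=G(x,X'-\frac12\sin x)+O(X^{-2})$. Also $2x'-\Omega(X')=2x+\Omega(X')$. Using (6), we find

$$
H\circ T-H=\frac bX\big[\psi\sin^2x+O(\eta^2)\big],\qquad Q\circ T-Q=\psi\cos2x+O(\eta^2).\tag{8}
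$$

The slow variable $I=H^2+bQ$ therefore satisfies

$$
I=X^2[1+O(\eta)],\qquad I\circ T-I=b\psi+O(\eta).\tag{9}
$$

Consider the band $B=\{R\le V\le2R\}$, on which $X$ is comparable to $L=R^z/(z\zeta)$, and take $R$ large. Put $t_n=X_0^2+bn$ and $\kappa=b/8$. Let $N_n$ count the times $k<n$ with $X_k\in Z$, and let $\tau$ be the first $n$ with $N_n>t_n^{1-\kappa}$. For $n\le\tau$,

$$
X_n^2=t_n+O(t_n^{1-\kappa}),\qquad \sum_{k<n}\cos2x_k=O(t_n^{1-\kappa}).\tag{10}
$$

Indeed, suppose $t_k/2\le X_k^2\le2t_k$ for $k<n$. Then $\eta(X_k)$ is comparable to $t_k^{-2\kappa}$ for $k\le n$, and summing (8) and (9) gives (10). For large $L$ this restores the hypothesis at time $n$.

Summation by parts in (10) shows that $\sum_{k<n}t_k^{-1}\cos2x_k=O(1)$. By (6), the Jacobian $J_n$ of $T^n$ then obeys

$$
\ln J_n=-\frac b2\sum_{k<n}\frac1{t_k}+O(1)=-\frac12\ln\frac{t_n}{t_0}+O(1),\qquad n\le\tau.\tag{11}
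$$

For $U=2^jL^2$ with $j\ge0$, let $B_k\subset B$ be the set where $k<\tau$, $t_k<2U$ and $X_k\in Z$. The images $T^kB_k$ cover any point at most $CL^2$ times. To see this, suppose $T^ky=T^{k'}y'$ with $y\in B_k$, $y'\in B_{k'}$ and $k>k'$. Injectivity gives $T^{k-k'}y=y'\in B$, and (10) forces $k-k'\le CL^2$. With (11), this yields

$$
\sum_km(B_k)\le C\,\frac{\sqrt U}{L}\,L^2\,\big|Z\cap[1,2\sqrt U]\big|\le CLU^{1-2\kappa}.
$$

A point with $U\le t_\tau<2U$ lies in more than $U^{1-\kappa}$ of the sets $B_k$, so such points have area at most $CLU^{-\kappa}$. Summing over $j$ shows that $\tau<\infty$ on a fraction $O(L^{-2\kappa})=O(R^{-(z-1)/8})$ of $B$. On the rest of $B$, Eq. (10) gives $X_n^2\sim bn$, which is (2).

*Phase Mixing at High Velocity* – Let $z<1$, so that $K_n=2\zeta V_n^{1-z}$ increases with the velocity. As in Refs. [6–8], we follow the images of a curve. Fix $V_0$ and let $s=x_0$ be uniform on the circle. In this section and the next, primes denote $d/ds$ and brackets denote the average over $s$.

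Define $W_n=x_n'$, $p_n=2\,dV_n/dx_n$ and $r_n=W_{n+1}/W_n$. Differentiating (1) gives $p_0=0$ and

$$
r_n=1+[1+(1-z)u_n]p_n+K_n\cos x_n,\qquad p_{n+1}=1-1/r_n .
$$

Call a collision *regular* if $K_n|\cos x_n|\ge\Lambda$. The constant $\Lambda$ is large, so that $\zeta V_n^{-z}$ is small at such a collision. If collisions $0,\dots,n$ are regular, then

$$
|r_n|\ge\tfrac12K_n|\cos x_n|,\qquad |dr_n/dx_n|\le4K_n.\tag{12}
$$

These bounds follow from $|p_n|\le2$ and $|dp_n/dx_n|\le K_n$. Those two conditions propagate in turn, because $|r_n|\ge\Lambda/2$ and $|dp_{n+1}/dx_{n+1}|\le4K_n/|r_n|^3\le K_{n+1}$.

It follows that, *for fixed $N$, the phases $x_0,\dots,x_N$ become independent and uniform as $V_0\to\infty$*. We argue by induction on $N$. By Weyl's criterion it suffices to show $\langle e^{i\Phi}\rangle\to0$ for $\Phi=\sum_{k\le N}l_kx_k$, with integers $l_k$ and $l_N\ne0$.

Fix $\epsilon>0$ and put $\omega=\prod_{k<N}\chi(\cos x_k/\epsilon)$. On the support of $\omega$, Eq. (12) gives

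$$
\Phi'=l_NW_N[1+O(K_0^{-1})],\qquad \Phi''=O(W_N^2/K_0),\qquad \omega'=O(|W_N|/K_0),
$$

with constants depending on $\epsilon$, $N$ and the $l_k$. Thus $\langle\omega e^{i\Phi}\rangle=i\langle(\omega/\Phi')'e^{i\Phi}\rangle\to0$. The induction hypothesis gives $\limsup\langle1-\omega\rangle\le CN\epsilon$, and $\epsilon$ is arbitrary.

*Diffusion Process* – For $z<1/3$, the weight carried by regular orbits can be followed for all times. Assume $K_0\ge\Lambda$ and define

$$
\chi_n=\chi(K_n\cos x_n/\Lambda),\qquad \rho_n=\prod_{k<n}\chi_k,\qquad g_n=\rho_n/W_n,
$$

with $g_n=0$ where $\rho_n=0$. For exponents $|q|\le3$, put

$$
M_n(q)=\langle\rho_nV_n^q\rangle,\qquad A_n(q)=\langle|g_n'|V_n^q\rangle,\qquad \Sigma_N(q)=\sum_{n<N}M_n(q).
$$

On the support of $\rho_n$, the velocity exceeds a bound $V_\Lambda\ge1$ that tends to infinity with $\Lambda$, and $V_{n+1}/V_n\in[\frac12,2]$. Until $\Lambda$ is fixed below, all constants are independent of $\Lambda$, $V_0$ and $N$.

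Write a periodic function as $h(x,V)=\bar h(V)+\partial_xh_1$, with $h_1$ periodic and $h_1(0,V)=0$. Integration by parts in $s$ gives

$$
\langle\rho_nh\rangle=\langle\rho_n\bar h\rangle-\langle g_n'h_1\rangle-\tfrac12\langle\rho_np_n\partial_Vh_1\rangle,\tag{13}
$$

where the functions are evaluated at $(x_n,V_n)$. Apply this to $V^qf_\ell$, where $f_\ell=K/(\ell^2+K^2\cos^2x)$ and $\ell$ is $\Lambda$ or $\sqrt K$. We have $\int_0^{2\pi}f_\ell\,dx\le2\pi/\ell$ and $|\partial_Vf_\ell|\le Cf_\ell/V$. With $\gamma=(1-z)/2$, it follows that

$$
\langle\rho_nV_n^qf_\Lambda\rangle\le\frac C\Lambda(A_n+M_n)(q),\qquad \langle\rho_nV_n^qf_{\sqrt K}\rangle\le C(A_n+M_n)(q-\gamma).\tag{14}
$$

Since $g_{n+1}=g_n\chi_n/r_n$, Eq. (12) implies $|g_{n+1}'|\le2|g_n'|/\Lambda+C\rho_nf_\Lambda$. For large $\Lambda$ this gives $A_{n+1}\le\frac12(A_n+M_n)$, an inequality of Lasota–Yorke type [10]. As $A_0=0$,

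$$
\sum_{n<N}A_n(q)\le\Sigma_N(q).\tag{15}
$$

Because $1-\chi_n\le5\Lambda^2f_\Lambda/K_n$, the discarded weight satisfies

$$
0\le E_N(q):=\sum_{n<N}\langle\rho_n(1-\chi_n)V_{n+1}^q\rangle\le C\Lambda\,\Sigma_N(q-1+z).\tag{16}
$$

The bias of the phases is also small. For $h=\sin x$ or $h=\cos2x$,

$$
\sum_{n<N}|\langle\rho_nV_n^qh(x_n)\rangle|\le C\,\Sigma_N(q-\gamma).\tag{17}
$$

The term $n=0$ vanishes. In the term $n+1$, insert $1=(1-\tilde\chi)+\tilde\chi$, with $\tilde\chi=\chi(\sqrt{K_n}\cos x_n)$. The first part is controlled by $1-\tilde\chi\le5f_{\sqrt K}$. For the second, use (13) at time $n+1$ with the weight $\tilde\chi\rho_{n+1}$, together with

$$
|(\tilde\chi g_{n+1})'|\le2K_n^{-1/2}|g_n'|+C\rho_nf_{\sqrt K}(x_n,V_n).
$$

By (14), both parts are at most $C(A_n+M_n)(q-\gamma)$. Equation (15) then gives (17).

Now expand $V_{n+1}^q=V_n^q[1+qu_n+\frac12q(q-1)u_n^2+O(|u_n|^3)]$ for $0<q<2$ and sum over time. With $\delta=\min\{z,(1-3z)/2\}>0$,

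$$
M_N(q)=V_0^q+\frac{\zeta^2}4q(q-1)\Sigma_N(q-2z)+O\big(\Sigma_N(q-2z-\delta)\big)-E_N(q).\tag{18}
$$

By (16), $E_N(q)\le C\Lambda\Sigma_N(q-2z-\delta)$. We use three values of $q$.

1. For $q=1-\delta$, the second term in (18) is negative, and the $O$-term is at most $CV_\Lambda^{-\delta}\Sigma_N(q-2z)$. Fix $\Lambda$ so large that the negative term is at least twice this in size. Since $M_N,E_N\ge0$, we obtain $\Sigma_\infty(1-2z-\delta)\le CV_0^{1-\delta}$.

2. For $q=1$, this bound gives $M_N(1)=V_0[1+O(V_0^{-\delta})]$ uniformly in $N$.

3. For $q=1+2z$, the errors are $O(\Sigma_N(1-\delta))$. They are $o(N)$, because $V^{1-\delta}\le Y^{-\delta}V+Y^{2z}V^{1-2z-\delta}$ for every $Y>0$. Hence $M_N(1+2z)=aV_0N[1+O(V_0^{-\delta})]+o(N)$.

Finally, apply Jensen's inequality to the variable $V_n^{2z}$ under the probability weight $\rho_nV_n/M_n(1)$. The powers $\pm1/(2z)$ are both convex, so

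$$
M_n(1\pm1)\ge M_n(1)\left[\frac{M_n(1+2z)}{M_n(1)}\right]^{\pm1/(2z)}.
$$

Since $\langle V_n^2\rangle\ge M_n(2)$ and $P_n\ge M_n(0)$, statement (D) follows.

The exponents in (4) are those of the Itô equation $dV=2^{-1/2}\zeta V^{1-z}dB$ with absorption at zero, a classical power of a Bessel process (see Ref. [11] for related heterogeneous diffusions). Here the bounds hold for the deterministic map.

*Trapping at Low Velocity* – For $0<z<1$, define

$$
c=z(1-z)^{(1-z)/z},\qquad\lambda=1+zc,\qquad \zeta_0(z)=\left[\frac{1-c^z/\lambda}{2c}\right]^z.\tag{19}
$$

From $c\le z$ and $c^z\le1-z+zc$ we get $1-c^z/\lambda\ge z/2$, and hence $\zeta_0\ge4^{-z}>1/4$. For $z\le1/2$, Bernoulli's inequality gives $2c\le z$, and $c^z=z^z(1-z)^{1-z}\le1-z$. In that range $\zeta_0\ge1$.

Let $\Theta=\pi$ if $\zeta\le\zeta_0$, and $\Theta=(\zeta_0/\zeta)^{1/(1-z)}$ otherwise. We claim that the region

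$$
\Delta=\{x=-\theta:\ 0<\theta<\Theta,\ V^z\le\lambda\zeta\sin\theta\}
$$

is mapped into itself. Put $\sigma=(\zeta\sin\theta)^{1/z}$ and $w=V/\sigma$, so that the new velocity is $V'=\sigma|w-w^{1-z}|$. On $0\le w\le1$, the maximum of $|w-w^{1-z}|$ is $c$. On $1\le w\le\lambda^{1/z}$, it is

$$
zc\,\lambda^{(1-z)/z}\le c\,ze^{1-z}\le c .
$$

Thus $V'\le c\sigma$, and

$$
2V'/\theta\le2c\,\zeta^{1/z}\min(1,\Theta)^{(1-z)/z}\le1-c^z/\lambda .
$$

The new angle $\theta'=\theta-2V'$ is therefore at least $c^z\theta/\lambda$. Concavity of the sine gives $\lambda\zeta\sin\theta'\ge c^z\zeta\sin\theta\ge V'^z$, which proves the claim. Since $\theta_n$ stays positive, $\sum V_n<\infty$. Every orbit in $\Delta$ thus freezes in finite physical time.

To find the rate, note that $\theta_n\to0$, since otherwise (1) would give $V_{n+1}/V_n\to\infty$. The bound $V_{n+1}\le c\sigma_n$ then shows that $\sigma_n/\sigma_{n+1}\to1$ from above. Fix $c'\in(c,1)$. For large $n$ we have $w_n\le c'$ and

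$$
w_{n+1}=f(w_n)\,\sigma_n/\sigma_{n+1},\qquad f(w)=w^{1-z}-w .
$$

Because $f$ is concave and exceeds $w$ near zero, $w_n$ remains in an $f$-invariant interval $[\epsilon,c']$ with $\epsilon>0$. The only fixed point there is $w_*=2^{-1/z}$, with multiplier $1-2z\in(-1,1)$. There is no orbit of period two, since $f(v)=w$ and $f(w)=v$ imply $v^{1-z}=v+w=w^{1-z}$.

By Coppel's theorem [12], every orbit of a continuous map of a compact interval with no orbit of period two converges to a fixed point. Here the convergence is uniform, because $w_*$ is attracting. As $w_{n+k}-f^k(w_n)\to0$ for each $k$, we conclude that $w_n\to w_*$. Hence $V_n\sim(\zeta\theta_n/2)^{1/z}$ and

$$
\theta_{n+1}^{1-1/z}-\theta_n^{1-1/z}\to2(1/z-1)(\zeta/2)^{1/z}.
$$

Summing this relation gives (3).

No such trap exists for $z>1$. If $V_n\to0$, then $\zeta|\sin x_n|\le V_n^{z-1}(V_n+V_{n+1})\to0$, so the lifted phase increases to a multiple $x_\infty$ of $\pi$. For $\theta_n=x_\infty-x_n=2\sum_{k>n}V_k$, the same inequality gives $\theta_n\le C\theta_{n-1}^z$ for large $n$. Thus $V_n$ decays faster than any exponential. The sign of $\sin x_n$ is eventually constant, and it must be negative, since otherwise $V_n$ would increase.

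On $\{\sin x<0\}$ the map is at most two-to-one, and its Jacobian in $(x,V)$ has modulus $1+(z-1)|u|\ge1$. The points that stay in this set for $n$ steps and reach $V_n\le4^{-n}$ therefore have area at most $2\pi\,2^{-n}$. By the Borel–Cantelli lemma, every freezing orbit enters a fixed null set. This completes (A).

*Return to Low Velocity* – It remains to show that, for $z<1$, almost every orbit is reflected. Let $\mathcal N$ be the forward-invariant set of points that are never reflected. On $\mathcal N$ the map is injective, and Bernoulli's inequality applied to (5) gives

$$
X'\le X+\sin x,\qquad J\ge1,\qquad J>1\ \text{unless}\ \sin x=0.\tag{20}
$$

First consider the points of $\mathcal N\cap\{X\le L\}$ that return to $\{X\le L\}$ infinitely often. The first-return map sends this set injectively into itself and has Jacobian greater than $1$ almost everywhere. The set has finite area, so its area is zero. Consequently $X_n\to\infty$ almost everywhere on $\mathcal N$.

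For these escaping orbits, define the last-exit set

$$
\mathcal E_L=\{y\in\mathcal N:\ X_n\to\infty,\ X_0\le L<X_n\text{ for all }n\ge1\}.
$$

For $L'>L$, send each point of $\mathcal E_L$ to its last iterate in $\{X\le L'\}$. This map is injective, because an orbit meets $\mathcal E_L$ at most once, and it does not decrease area. Hence $m(\mathcal E_L)$ is nondecreasing in $L$.

On the other hand, (20) confines $\mathcal E_L$ to the strip $L-1<X\le L$ and forces all the sums $\sum_{k\le n}\sin x_k$ to be positive. Phase mixing therefore gives, for every $N$,

$$
\limsup_{L\to\infty}m(\mathcal E_L)\le2\pi\,\mathrm{Prob}\Big\{\sum_{k\le n}\sin\xi_k\ge0\ \text{for all }n\le N\Big\},
$$

where the $\xi_k$ are independent and uniform. A nondegenerate symmetric random walk almost surely takes negative values, so the right side tends to zero as $N\to\infty$. By monotonicity, every $\mathcal E_L$ is null. Each escaping orbit in $\mathcal N$ meets $\mathcal E_L$ for some integer $L$, so $\mathcal N$ is null.

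The preimages of $\mathcal N$ are null as well. Almost every orbit is thus reflected infinitely often, and each reflection requires $V_n^z<\zeta$. This completes (B). When $\zeta\le\zeta_0$, every reflecting state lies in $\Delta$, which proves (C). ∎

Some restriction on $\zeta$ is necessary in (C). The point with $V=\pi$ and $\zeta\sin x=-2\pi^z$ is fixed, with determinant $1-2z$ and trace $2-2z-2\zeta\pi^{1-z}\cos x$. The solution with $\cos x>0$ is a sink whenever $z<1$ and

$$
2\pi^z<\zeta<2\pi^z\sqrt{1+(1-z)^2/\pi^2}.
$$

*Dynamical Phase Transition* – The theorem identifies an order parameter for individual orbits,

$$
\mathcal A=\liminf_{n\to\infty}V_n^z/\sqrt n .
$$

For $z<1$ it vanishes almost everywhere. For each $z>1$, with probability tending to one as $R\to\infty$,

$$
\mathcal A=\zeta\sqrt{z(z-1)/2}.\tag{21}
$$

This value vanishes continuously at $z_c=1$, with critical exponent $1/2$. The growth exponent $1/z$ predicted in Ref. [4] is thereby confirmed for typical fast orbits with $z>1$. Its origin is a deterministic drift, and the coefficient is $z(z-1)\zeta^2/2$ in place of $z\Gamma(\frac32-z)\zeta^2/\sqrt\pi$.

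The ensemble order parameter of Ref. [4], $\mathcal V_\infty=\lim\sqrt{\langle V_n^2\rangle/n}$, depends on the order of limits. Take $z<1/3$, $\zeta\le1$ and almost any large $V_0$. By (C), a finite random sample of phases gives $\mathcal V_\infty=0$ with probability one. By (D), the full ensemble gives $\mathcal V_\infty=\infty$.

Two heuristic remarks may explain why simulations suggest a different boundary. For $\zeta>\zeta_0$, the trap constructed above has width $(\zeta_0/\zeta)^{1/(1-z)}$, which becomes extremely small near $z=1$. A finite run would then detect freezing only below a threshold that falls roughly linearly in $\ln\zeta$. In addition, the drift regime requires $2\zeta V^{1-z}\ll1$. For $z=1.1$ and $\zeta=5$, this means $V\gg10^{10}$.

*Conclusions and outlook* – The adiabatic bouncer changes its long-time behavior at $z=1$, whatever the amplitude. Below this value, freezing has positive measure and escape has measure zero. Above it, the reverse holds. For $z<1$ and $\zeta\le\zeta_0(z)$, the fate and asymptotic rate of almost every orbit are determined.

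The critical line $z=1$, a folded standard map, is not treated here. It remains open whether almost every orbit freezes for typical large $\zeta$. Upper bounds matching (4), and their extension to $1/3\le z<1$, would require control of the orbits that undergo nonregular collisions.
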